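\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\stmod}{\underline{\rm mod}\text{-}}
\newcommand{\sInn}{\underline{\rm Inn}}
\newcommand{\soc}{{\rm soc}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf \Large The twist in the bimodule criterion for the stable Calabi--Yau dimension}

\vspace{25pt}

\begin{minipage}{300pt} \footnotesize
ABSTRACT. By a theorem of Ivanov and Volkov, a self-injective algebra is stably Calabi--Yau exactly when it is bimodule Calabi--Yau up to a stably inner automorphism. We determine these automorphisms. If no block has radical square zero, then up to inner automorphisms they are the maps $1+\delta$, where $\delta$ runs over a vector space of derivations defined by trace identities, and $\delta^3=0$. Hence, in characteristic $p>0$, such a symmetric algebra of stable Calabi--Yau dimension $n$ has period $n+1$ or $p(n+1)$. The second value occurs for every odd $p$. In every characteristic other than $2$ we construct an algebra of finite stable Calabi--Yau dimension which is not bimodule Calabi--Yau in any dimension.
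\end{minipage}
\end{center}

\section*{Introduction.}

Let $k$ be an algebraically closed field of characteristic $p\geq 0$, and let $A$ be a finite dimensional self-injective $k$-algebra with radical $J$. There are two Calabi--Yau conditions on $A$. The category $\stmod A$ is weakly $n$-Calabi--Yau if $\Omega^{-n}$ is a Serre functor, and the least such $n\geq0$ is the stable Calabi--Yau dimension of K.~Erdmann and A.~Skowro\'nski \cite{ESk}. A stronger condition, due to C.-H.~Eu and T.~Schedler \cite{ES}, is an isomorphism of bimodules $\Omega^{n+1}_{A^e}(A)\cong A^\vee$, where $A^\vee={\rm Hom}_{A^e}(A,A\otimes A)$. We call such an algebra bimodule $n$-Calabi--Yau. For a symmetric algebra this says that $A$ is periodic of period dividing $n+1$.

In \cite[Theorem 1.8]{IV} S.~O.~Ivanov and Y.~V.~Volkov compared the two conditions. An automorphism is {\it stably inner} if restriction along it is isomorphic to the identity functor of $\stmod A$, and these automorphisms form a group $\sInn(A)$. They proved that, for $A$ without semisimple blocks, $\stmod A$ is weakly $n$-Calabi--Yau if and only if
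\begin{equation}\label{IVcrit}
\Omega^{n+1}_{A^e}(A)\cong (A^\vee)_\varphi \quad\text{for some } \varphi\in\sInn(A),
\end{equation}
and if and only if $\Omega^{-n-1}_{A^e}(A)\cong D(A)_\varphi$ for some $\varphi\in\sInn(A)$. They placed $\sInn(A)$ between two explicit groups and computed it for $k[t]/t^m$, but did not describe it in general.

In \cite{AS} E.~Andreu Juan and M.~Saor\'in showed that the two Calabi--Yau dimensions agree for finite dimensional mesh algebras, apart from some with $J^2=0$. One would like to know whether the twist $\varphi$ can always be dropped when $J^2\neq0$ and, if not, how large it can be. This article answers these questions.

The first section describes $\sInn(A)$. We use the ideals
$$W_r=\sum_i J^i\cap \soc^{i+r}(A),$$
and a vector space $\DD(A)$ of derivations from $A$ to the square-zero ideal $W_0$, which is defined by trace identities for matrices over $A$ (Definition \ref{defD}). We prove that $\sInn(A)={\rm Inn}(A)\cdot(1+\DD(A))$. In the second section this gives a sharper form of (\ref{IVcrit}).

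\vspace{8pt}
\noindent{\bf Theorem \ref{main}.} {\it Let $A$ be a basic self-injective algebra without blocks of radical square zero. The following are equivalent.
\begin{enumerate}
\item $\stmod A$ is weakly $n$-Calabi--Yau.
\item $\Omega^{n+1}_{A^e}(A)\cong (A^\vee)_{1+\delta}$ for some $\delta\in\DD(A)$.
\item $\Omega^{-n-1}_{A^e}(A)\cong D(A)_{1+\delta}$ for some $\delta\in\DD(A)$.
\end{enumerate}
Here $\delta(A)\subseteq W_0$, $\delta(W_{-1})=0$ and $\delta^3=0$. If $p>0$, these conditions imply $\Omega^{q(n+1)}_{A^e}(A)\cong (A^\vee)^{\otimes_A q}$, where $q=p$ for odd $p$ and $q=4$ for $p=2$.}
\vspace{8pt}

\noindent The third section shows that the twist cannot be removed, even by changing $n$, and that the factor $p$ is optimal for odd $p$.

\vspace{8pt}
\noindent{\bf Theorem \ref{examples}.} {\it Let $p\neq 2$.
\begin{enumerate}
\item There is a connected self-injective algebra $A$ with $J^2\neq0$ such that $\stmod A$ is weakly $13$-Calabi--Yau, but $\Omega^j_{A^e}(A)\not\cong A^\vee$ for all $j\in\mathbb Z$.
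\item If $p>2$, there is a connected symmetric algebra with $J^2\ne0$ of stable Calabi--Yau dimension $13$ and period $14p$.
\end{enumerate}}

\noindent In \cite{En} H.~Enomoto found a non-periodic algebra with periodic simple modules. For $p=0$ the algebra in part 1 is non-periodic although $\Omega^{14}$ is isomorphic to the identity functor of the whole stable category.

Table 1 lists the possibilities for algebras without blocks of radical square zero. We do not know whether the values in square brackets occur. All the other values do.

\begin{center}
Table 1:

\vspace{4pt}
\begin{tabular}{|p{55pt}|p{110pt}|p{135pt}|}
\hline
$p$ & Order of the twist in (\ref{IVcrit}) modulo ${\rm Inn}(A)$ & Period of a symmetric algebra of stable Calabi--Yau dimension $n$\\
\hline\hline
$0$ & $1,\ \infty$ & $n+1,\ [\infty]$\\ \hline
odd & $1,\ p$ & $n+1,\ p(n+1)$\\ \hline
$2$ & $1,\ 2,\ [4]$ & $n+1,\ [2(n+1)]$\\ \hline
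\end{tabular}
\end{center}

\section{Stably inner automorphisms.}

Modules are finitely generated right modules, and $M_\varphi$ is $M$ with the action $m\cdot a=m\varphi(a)$. In this section $A$ is a basic self-injective algebra without blocks of radical square zero. The last condition is equivalent to $\soc(A)\subseteq J^2$, because a block with an indecomposable projective of length two has radical square zero \cite[X.1]{ARS}.

We fix a Frobenius form $\varepsilon$ and the Nakayama automorphism $\nu$ given by $\varepsilon(ab)=\varepsilon(b\nu(a))$. Then $A^\vee\cong A_{\nu^{-1}}$ \cite[Corollary 1.5]{IV}. Elements of $A^r$ are columns, and maps defined on $A$ are applied to matrices entrywise. We put $\Tr=\varepsilon\circ\tr$, so that $\Tr(XY)=\Tr(Y\nu(X))$.

\subsection{A self-dual filtration.}

If $K$ is an ideal stable under all automorphisms, its left annihilator, its right annihilator and its orthogonal space $K^\perp$ coincide. In particular $\soc^i(A)=(J^i)^\perp$. Put $J^i=A$ and $\soc^i(A)=0$ for $i\leq0$, and
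$$W_r=\sum_{i\in\mathbb Z} J^i\cap \soc^{i+r}(A).$$
This imitates the formula for the weight filtration of a nilpotent operator. The $W_r$ form an increasing chain of ideals stable under all automorphisms.

\begin{lemma}\label{W}
We have $JW_r+W_rJ\subseteq W_{r-2}$ and $W_r^\perp=W_{1-r}$. Moreover,
$$\soc(A)\subseteq W_{-1},\qquad W_1\subseteq J,\qquad W_0W_1=W_1W_0=0,\qquad W_1^2\subseteq\soc(A).$$
\end{lemma}
\begin{proof}
The first inclusion is clear. Choose a basis of $A$ adapted to both the radical series and the socle series. For a basis vector $x$, let $\alpha$ be maximal with $x\in J^\alpha$ and let $\beta$ be minimal with $x\in\soc^\beta(A)$. The ideal $W_r$ is spanned by the vectors with $\beta-\alpha\leq r$. The ideal $W_r^\perp=\bigcap_i(\soc^i(A)+J^{i+r})$ is spanned by those with $\alpha\geq\beta-1+r$, so it equals $W_{1-r}$. The next two inclusions follow from $\soc(A)\subseteq J^2$. Finally, $W_0=W_1^\perp$ and $W_1^2J\subseteq W_1W_0=0$.
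\end{proof}

\subsection{The space $\DD(A)$.}

We call a submodule $U\subseteq A^r$ {\it admissible} if it contains $\soc(A)^r$. The modules $A^r/U$ with $U$ admissible are the modules without projective summands, so they represent all objects of $\stmod A$. For submodules $U\subseteq A^r$ and $U'\subseteq A^{r'}$, a homomorphism $A^r/U\to A^{r'}/U'$ is given by a matrix $f$ with $fU\subseteq U'$. It factors through a projective module if and only if $f$ belongs to
$$\PP(U,U')=\{g\mid gU=0\}+\{g\mid gA^r\subseteq U'\}.$$
If $U'$ is admissible, this space contains all matrices over $\soc(A)$. We put
$$E_U=\{f\in M_r(A)\mid fU\subseteq U\},\qquad L_U=\{u\in M_r(A)\mid uA^r\subseteq U,\ u\,\nu(U)=0\}.$$

\begin{definition}\label{defD}
The vector space $\DD(A)$ consists of the derivations $\delta:A\to W_0$ such that
$$\sum_i\big(f_iu_i-u_i\nu(f_i)\big)\in M_r(W_0)\quad\Longrightarrow\quad\sum_i\Tr\big(\delta(f_i)u_i\big)=0$$
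for all admissible $U\subseteq A^r$ and all finite families $f_i\in E_U$, $u_i\in L_U$.
\end{definition}

\begin{lemma}\label{connection}
A derivation $\delta:A\to W_0$ belongs to $\DD(A)$ if and only if there are matrices $\nabla_U\in M_r(W_1)$, one for each admissible $U\subseteq A^r$, such that
\begin{equation}\label{nabla}
\delta(f)+f\nabla_U-\nabla_{U'}f\in\PP(U,U')\quad\text{whenever } fU\subseteq U'.
\end{equation}
\end{lemma}
\begin{proof}
First fix $U$, and write it as the image of a matrix $d$. Consider the perfect pairing $(g,u)\mapsto \Tr(gu)$. The orthogonal of $\{g\mid gd=0\}$ is the set of matrices $dY$. Since $\Tr(dYu)=\Tr(Yu\nu(d))$, the orthogonal of the set of matrices $dY$ is $\{u\mid u\nu(d)=0\}$. So the orthogonal of $\PP(U,U)$ is $L_U$, and (\ref{nabla}) for $U'=U$ says that
$$\Tr(\delta(f)u)=\Tr\big(\nabla_U(fu-u\nu(f))\big)\qquad(f\in E_U,\ u\in L_U).$$
As $W_1^\perp=W_0$, such a matrix $\nabla_U\in M_r(W_1)$ exists if and only if the implication in Definition \ref{defD} holds for $U$. This proves the ``if'' part.

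Let $\delta\in\DD(A)$. Given $U_1,\dots,U_s$, apply the above to $U=\bigoplus U_i$. The diagonal blocks of $\nabla_U$ satisfy (\ref{nabla}) for all pairs $U_i,U_j$. Now (\ref{nabla}) is a system of linear equations over $k$, each with finitely many unknowns, and every finite subsystem is solvable. Hence the whole system is solvable.
\end{proof}

\begin{proposition}\label{nilp}
If $\delta\in\DD(A)$, then $\delta(W_{-1})=0$, $\delta^2(A)\subseteq\soc(A)$ and $\delta^3=0$.
\end{proposition}
\begin{proof}
Let $x\in J^i\cap\soc^{i-1}(A)$, where $i\geq2$. We first show that $\varepsilon(\delta(x))=0$. Write $x=a_1\cdots a_i$ with rectangular matrices $a_j$ over $J$, and continue the sequence by $a_{j+i}=\nu(a_j)$. A product of $2i-1$ consecutive terms consists of some $\nu^s(x)\in\soc^{i-1}(A)$ and $i-1$ further factors, so it is zero. For $j\geq0$ put
$$b_j=a_{j+1}\cdots a_{j+i-1},\qquad c_j=a_{j+1}\cdots a_{j+i}.$$
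Let $U_j\subseteq U_j'$ be the least admissible submodules containing the images of $c_j$ and of $b_j$ respectively. Then $a_jU'_j\subseteq U_{j-1}$.

Every $g\in\PP(U_j',U_{j-1})$ has the form $g'+c_{j-1}v$ with $g'b_j=0$. Therefore $\Tr(gb_j)=\Tr(vb_j\nu(c_{j-1}))=0$. Likewise, every $g\in\PP(U_j,U_j')$ has the form $g'+b_jv$ with $g'c_j=0$, and $\Tr(gc_j)=\Tr(vc_j\nu(b_j))=0$.

Put $\tau_j=\Tr(\nabla_{U_j}c_j)$. Condition (\ref{nabla}) for the identity matrix gives $\Tr(\nabla_{U'_j}c_j)=\tau_j$. For the matrix $a_j$ it gives
$$\Tr(\delta(a_j)b_j)=\Tr(\nabla_{U_{j-1}}a_jb_j)-\Tr(a_j\nabla_{U_j'}b_j)=\tau_{j-1}-\tau_j.$$
By the Leibniz rule, $\varepsilon(\delta(x))=\sum_{j=1}^i\Tr(\delta(a_j)b_j)=\tau_0-\tau_i$. Both terms vanish, because $c_0=x$ and $c_i=\nu(x)$ lie in $W_0$ and $W_1W_0=0$.

Thus $\varepsilon(\delta(W_{-1}))=0$. Since $W_0^2=0$, the restriction of $\delta$ to $W_0$ is a bimodule map. So $\delta(W_{-1})$ is an ideal inside ${\rm Ker}\,\varepsilon$, and it is zero. Then $\delta(W_0)J=\delta(W_0J)=0$, whence $\delta^2(A)\subseteq\soc(A)\subseteq W_{-1}$ and $\delta^3=0$.
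\end{proof}

In particular, $1+\delta$ is an automorphism of $A$ for every $\delta\in\DD(A)$.

\subsection{Description of the group.}

\begin{theorem}\label{structure}
An automorphism of $A$ is stably inner if and only if it is the composition of an inner automorphism and an automorphism $1+\delta$ with $\delta\in\DD(A)$.
\end{theorem}
\begin{proof}
Restriction along $\varphi^{-1}$ is isomorphic to the functor $A^r/U\mapsto A^r/\varphi(U)$, $f\mapsto\varphi(f)$. So $\varphi$ is stably inner if and only if there are matrices $\xi_U$, for $U$ admissible, which induce stable isomorphisms $A^r/U\to A^r/\varphi(U)$ and satisfy
\begin{equation}\label{xi}
\varphi(f)\xi_U-\xi_{U'}f\in\PP(U,\varphi(U'))\quad\text{whenever }fU\subseteq U'.
\end{equation}
For $r=1$ this is the condition used in \cite[Theorem 2.8]{IV}. If $\varphi=1+\delta$ with $\delta(A)\subseteq W_0$, and $\xi_U=1+\nabla_U$ with $\nabla_U\in M_r(W_1)$, then Lemma \ref{W} gives
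\begin{equation}\label{linear}
\xi_{U'}^{-1}\varphi(f)\xi_U-f\equiv\delta(f)+f\nabla_U-\nabla_{U'}f \pmod{\soc(A)}.
\end{equation}

Let $\delta\in\DD(A)$, and take $\nabla_U$ from Lemma \ref{connection}. The left side of (\ref{linear}) then lies in $\PP(U,U')$. Taking $U=A^r$ and $f$ with image $U'$, we get $\xi_{U'}^{-1}\varphi(U')\subseteq U'$, and equality holds by dimension. So the $\xi_U$ induce isomorphisms and satisfy (\ref{xi}).

Conversely, let $\varphi$ and $\xi_U$ be as in (\ref{xi}). For a unit $v\in A$ we may replace $\varphi$ by $v^{-1}\varphi(-)v$ and each $\xi_U$ by $v^{-1}\xi_U$. We may also change $\xi_U$ by an element of $\PP(U,\varphi(U))$. We normalize in three steps.

{\it Step 1.} We have $\PP(W_1,W_1)=W_0+W_1=W_1\subseteq J$. Hence $\xi_{W_1}$ is a unit, and we may assume that $\xi_{W_1}=1$. By (\ref{xi}), $\varphi$ is then the identity modulo $W_1$.

{\it Step 2.} For admissible $U\subseteq A^r$ put $U^+=U+W_1^{\oplus r}$. Then $U^+=\varphi(U)+W_1^{\oplus r}=\varphi(U^+)$. Condition (\ref{xi}) for the coordinate maps $A/W_1\to A^r/U^+$ shows that the columns of $\xi_{U^+}-1$ lie in $U^+$. For the projection $A^r/U\to A^r/U^+$ it now gives
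$$\xi_U-1\in\PP(U,U^+)=\PP(U,\varphi(U))+M_r(W_1).$$
So we may assume that $\xi_U=1+\nabla_U$ with $\nabla_U\in M_r(W_1)$. Then $\xi_U$ is invertible and $\xi_UU=\varphi(U)$.

{\it Step 3.} If $a\in J$, then $aW_1\subseteq W_0$, and hence $\varphi(a)\xi_{W_1}-\xi_{W_0}a\in\PP(W_1,W_0)=W_0$. Since $JW_1+W_1J\subseteq W_0$, we get $\varphi(a)-a\in W_0$. Let $e_i$ be a complete set of primitive orthogonal idempotents. The unit $v=\sum\varphi(e_i)e_i$ lies in $1+W_1$. Conjugating by $v$ preserves the form of the $\xi_U$ and the congruence on $J$, and it makes $\varphi$ fix every $e_i$.

Now $\delta=\varphi-1$ takes values in $W_0$, and it is a derivation because $W_0^2=0$. From (\ref{xi}) and (\ref{linear}) we obtain (\ref{nabla}). Thus $\delta\in\DD(A)$.
\end{proof}

\begin{corollary}\label{order}
Let $\varphi\in\sInn(A)$. If $p$ is odd, then $\varphi^p$ is inner. If $p=2$, then $\varphi^4$ is inner. If $p=0$ and $\varphi$ is not inner, then no positive power of $\varphi$ is inner.
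\end{corollary}
\begin{proof}
We may assume that $\varphi=1+\delta$ with $\delta^3=0$. If $q\geq3$ is a power of $p$, then $\varphi^q=1+\delta^q=1$. If $p=0$, a non-trivial unipotent element of the algebraic group ${\rm Aut}(A)/{\rm Inn}(A)$ has infinite order.
\end{proof}

\begin{remark}
For $A=k[t]/t^m$ we have $W_0=(t^{\lceil m/2\rceil})$, and by \cite[Proposition 2.14]{IV} every automorphism trivial modulo this ideal is stably inner. So the bound $\delta(A)\subseteq W_0$ is attained. For $p=2$ and $m=6$ the stably inner automorphism $t\mapsto t+t^3$ has order $4$.
\end{remark}

\section{Stable Calabi--Yau dimension and period.}

\begin{theorem}\label{main}
Let $A$ be a basic self-injective algebra without blocks of radical square zero. The following are equivalent.
\begin{enumerate}
\item $\stmod A$ is weakly $n$-Calabi--Yau.
\item $\Omega^{n+1}_{A^e}(A)\cong (A^\vee)_{1+\delta}$ for some $\delta\in\DD(A)$.
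\item $\Omega^{-n-1}_{A^e}(A)\cong D(A)_{1+\delta}$ for some $\delta\in\DD(A)$.
\end{enumerate}
Here $\delta(A)\subseteq W_0$, $\delta(W_{-1})=0$ and $\delta^3=0$. If $p>0$, these conditions imply $\Omega^{q(n+1)}_{A^e}(A)\cong (A^\vee)^{\otimes_A q}$, where $q=p$ for odd $p$ and $q=4$ for $p=2$.
\end{theorem}
\begin{proof}
An inner twist does not change the isomorphism class of a bimodule. So the equivalence follows from Theorem \ref{structure} and the criterion \cite[Theorem 1.8]{IV} recalled in the introduction. The properties of $\delta$ are in Proposition \ref{nilp}. The automorphism $\nu$ is central modulo inner automorphisms, so (2) gives $\Omega^{q(n+1)}_{A^e}(A)\cong A_{\nu^{-q}(1+\delta)^q}=A_{\nu^{-q}}$.
\end{proof}

\begin{corollary}\label{symmetric}
Let $A$ be a symmetric algebra without blocks of radical square zero, of finite stable Calabi--Yau dimension $n$. If $p>0$, then $A$ is periodic of period $n+1$ or $p(n+1)$. If $p=0$, then $A$ has period $n+1$ or is not periodic. If $p\neq2$, then $n$ is odd.
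\end{corollary}
\begin{proof}
We may assume that $A$ is basic and $\nu=1$. There is an exact sequence
$$0\to A_{1+\delta}\to P_n\to\dots\to P_0\to A\to0$$
with projective bimodules $P_i$ and $\delta\in\DD(A)$. It is a contractible complex of projective left modules, and right multiplication by $a\in J$ is an endomorphism of it. The Hattori--Stallings trace of this endomorphism on $P_i$ is zero, since $a$ kills the factors of the filtration $P_iJ^s$, which are projective left modules. The alternating sum of the traces vanishes. Therefore
$$\varepsilon(a+\delta(a))=(-1)^{n+1}\varepsilon(a)\qquad(a\in J).$$
Taking $a\in\soc(A)$ with $\varepsilon(a)\neq0$, we get $(-1)^{n+1}=1$ in $k$. Then the ideal $\delta(W_0)$ lies in ${\rm Ker}\,\varepsilon$, so $\delta^2=0$ and $\Omega^{j(n+1)}_{A^e}(A)\cong A_{1+j\delta}$.

The integers $i$ with $\Omega^i\cong{\rm Id}$ on $\stmod A$ form the group $(n+1)\mathbb Z$. Hence the period is $n+1$ times the order of $1+\delta$ modulo ${\rm Inn}(A)$. This order is $1$ or $p$ if $p>0$. It is $1$ or $\infty$ if $p=0$, by Corollary \ref{order}.
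\end{proof}

\section{Algebras with a non-inner twist.}

We shall deform a graded periodic algebra by means of a derivation $\delta$ for which $1+\delta$ is stably inner but not inner. In this section $R=k[t]/t^N$, and $\vartheta=t\frac{d}{dt}$ acts entrywise on matrices over $R$.

\subsection{A source of stably inner automorphisms.}

\begin{lemma}\label{arc}
Let $A$ be a self-injective algebra and $N=2j+1$. Let $\rho:A\to M_s(R)$ be an algebra homomorphism, and let $\pi:M_s(R)\to A$ be a homomorphism of $A$-bimodules with $\rho\pi=0$. Then $\varphi(a)=a+\pi(t^j\vartheta\rho(a))$ is a stably inner automorphism.
\end{lemma}
\begin{proof}
We have $\pi(X)\pi(Y)=\pi(\rho\pi(X)Y)=0$. So $\varphi$ is multiplicative, and it is invertible since $(\varphi-1)^2=0$. We apply $\rho$ and $\pi$ to matrices blockwise.

For each module choose a presentation matrix $d$ and a Smith form $\rho(d)=P\Sigma Q$. Here $P,Q$ are invertible, and $\Sigma$ is rectangular diagonal with powers of $t$ on the diagonal. Then $\vartheta\Sigma=\Sigma H$ for a constant matrix $H$, and hence $\vartheta\rho(d)=\alpha\rho(d)+\rho(d)\beta$ for some matrices $\alpha,\beta$. Put $\xi=1+\pi(t^j\alpha)$. Then
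$$\varphi(d)=\xi\, d\,(1+\pi(t^j\beta)),$$
so $\xi$ induces an isomorphism ${\rm Coker}\,d\to{\rm Coker}\,\varphi(d)$.

It remains to check naturality in the stable category. Let $fd=d'f_1$, and mark the data chosen for $d'$ by primes. We have
$$\xi'^{-1}\varphi(f)\xi-f=\pi(t^jG),\qquad G=\vartheta\rho(f)+\rho(f)\alpha-\alpha'\rho(f).$$
Applying $\vartheta\rho$ to $fd=d'f_1$, we get $G\rho(d)=\rho(d')G_1$ for some $G_1$. Let $Z_0$ be the diagonal idempotent which selects the rows of $\Sigma'$ containing an entry $t^i$ with $i\leq j$, and let $Z=P'Z_0P'^{-1}$. Then $t^jZ=\rho(d')Y$ for some $Y$, and $t^j(1-Z)\rho(d')=0$. Consequently
$$\pi(t^jG)=d'\pi(YG)+\pi(t^j(1-Z)G),$$
and the second summand annihilates $d$. Thus $\pi(t^jG)\in\PP({\rm Im}\,d,{\rm Im}\,d')$.
\end{proof}

\subsection{A deformation of a graded periodic algebra.}

The product in the next proof is the deformation given by the cup product of two derivations. It can be viewed as an analogue of the twist of J.~J.~Zhang \cite{Zh} for an automorphism which does not preserve the grading.

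\begin{proposition}\label{deform}
Let $\Gamma=\Gamma_0\oplus\dots\oplus\Gamma_a$ be a graded algebra with a symmetrizing form $\varepsilon$ supported on $\Gamma_a$. Let $0<w<r\leq a/2$ be integers, let $N=2j+1$, and assume the following.
\begin{enumerate}
\item There is an exact sequence of graded bimodules $0\to\Gamma\omega\to P_{m-1}\to\dots\to P_0\to\Gamma\to0$, where the $P_i$ are projective and $\omega$ is a central free generator of degree $h$.
\item $\Gamma_w\subseteq[\Gamma,\Gamma]$.
\item There are a homomorphism $\rho:\Gamma\to M_s(R)$ with $\rho(\Gamma_{\geq r})=0$, a matrix $T$ commuting with $\rho(\Gamma)$, and elements $b_i\in\Gamma_w$, $a_i\in\Gamma_0$ with $\sum[b_i,a_i]=0$, such that $t^j$ has a non-zero coefficient in $\sum\tr(T\rho(b_i)\vartheta\rho(a_i))$.
\end{enumerate}
Then there are a Frobenius algebra $A$ and a derivation $\delta$ of $A$ with $\delta^2=0$ such that $1+c\delta$ is a stably inner and non-inner automorphism for all $c\in k^*$, and
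$$\Omega^m_{A^e}(A)\cong A_{1+h\delta},\qquad \nu=1-w\delta.$$
The algebra $\Gamma_0$ is the quotient of $A$ by a nilpotent ideal.
\end{proposition}
\begin{proof}
{\it The derivation.} The ideal $I=\Gamma_{>a-r}$ is the orthogonal of $\Gamma_{\geq r}$. It satisfies $I^2=0$ and $\rho(I)=0$. Define a bimodule map $\pi:M_s(R)\to I$ by letting $\varepsilon(\pi(X)b)$ be the coefficient of $t^{2j}$ in $\tr(TX\rho(b))$. Let $\delta$ be the homogeneous component of degree $e=a-w$ of the derivation $\pi(t^j\vartheta\rho(-))$. By (3), $\sum\varepsilon(b_i\delta(a_i))\neq0$. This sum vanishes for inner derivations, so $\delta$ is not inner.

A homogeneous component is a linear combination of the conjugates under the grading action of $k^*$. Hence $\delta$ is a finite sum of derivations $\delta_l=\pi_l(t^j\vartheta\rho_l(-))$, where $\rho_l$ is a homomorphism vanishing on $I$ and $\pi_l$ is a bimodule map with values in $I$.

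By (2), every trace supported on $\Gamma_w$ is zero. Therefore $\varepsilon\delta=0$, and $\Gamma$ has no non-zero central elements of degree $e$.

{\it The algebra.} Let $\theta$ multiply each homogeneous element by its degree. Let $A$ be the space $\Gamma$ with the product
$$x*y=xy+\theta(x)\delta(y).$$
It is associative, since $\theta$ and $\delta$ are derivations and $I^2=\delta(I)=0$. The space $\Gamma_{>0}$ is a nilpotent ideal of $A$. Looking at the lowest component of $x$, we see that the form $\varepsilon(x*y)$ is nondegenerate. The socle lies in $\Gamma_a$, so $A$ has no semisimple blocks. Using $\varepsilon\delta=0$ we find
$$\varepsilon(x*y)-\varepsilon(y*x)=-w\,\varepsilon(y*\delta(x)),$$
that is, $\nu=1-w\delta$.

The two products agree modulo $I$, and they agree when one factor lies in $I$. So $\rho_l$ and $c\pi_l$ satisfy the hypotheses of Lemma \ref{arc} for $A$. Hence $1+c\delta=\prod(1+c\delta_l)$ is a stably inner automorphism of $A$.

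Suppose that $v*x=(x+c\delta(x))*v$ for a unit $v=\sum v_i$ and all homogeneous $x$. The terms of degree $\deg x$ show that $v_0$ is a central unit of $\Gamma$. Then $\delta(v_0)$ is central of degree $e$, so it is zero. The terms of degree $\deg x+e$ give $v_ex-xv_e=c\,\delta(x)v_0$. As $\delta$ is not inner, $c=0$.

{\it The syzygy.} By projectivity, $\delta$ lifts to linear maps $\tilde\delta:P_i\to P_i$ of degree $e$ which commute with the differentials and satisfy $\tilde\delta(xvy)=\delta(x)vy+x\tilde\delta(v)y+xv\delta(y)$. Then $\tilde\delta(\omega)=z\omega$ with $z$ central of degree $e$. So $\tilde\delta(\omega)=0$.

Let $\mathcal A=\Gamma[\hbar]$ with $x*y=xy+\hbar\theta(x)\delta(y)$ and $\deg\hbar=-e$. The formulas
$$x*v=xv+\hbar\theta(x)\tilde\delta(v),\qquad v*y=vy+\hbar\theta(v)\delta(y)$$
turn the sequence in (1), tensored with $k[\hbar]/\hbar^2$, into an exact sequence of graded bimodules over the $k[\hbar]/\hbar^2$-algebra $\mathcal A/\hbar^2$. Its middle terms are flat deformations of projective bimodules, so they are projective. In its left term,
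$$\omega*y=(y+\hbar h\delta(y))*\omega.$$

Finitely generated graded $k[\hbar]$-modules are bounded above. So idempotents of degree zero lift modulo $\hbar^2$, and Nakayama's lemma applies. We can therefore lift the projective terms and the differentials one after another. This gives an exact sequence of graded $\mathcal A$-bimodules, free over $k[\hbar]$, with projective middle terms. Its left term is freely generated, as a left module, by a homogeneous lift of $\omega$. Thus $\omega*y=\sigma(y)*\omega$, where $\sigma$ preserves degrees and $\sigma\equiv1+\hbar h\delta$ modulo $\hbar^2$. Higher powers of $\hbar$ cannot occur, because $2e>a$. Putting $\hbar=1$, we obtain $\Omega^m_{A^e}(A)\cong A_{1+h\delta}$.
\end{proof}

\subsection{Representations of preprojective algebras of type $A$.}

Consider the quiver with vertices $0,\dots,n$ and arrows $x_i=e_{i-1}x_ie_i$, $y_i=e_iy_ie_{i-1}$ for $1\leq i\leq n$. Let $C(n)$ be its path algebra over $k[u]$ modulo the relations
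$$x_iy_i=ue_{i-1},\qquad y_ix_i=ue_i,\qquad e_0=e_n=0.$$
This is the preprojective algebra of type $A_{n-1}$. It has an involution $F$ given by $u\mapsto u$, $e_i\mapsto e_{n-i}$, $x_i\mapsto y_{n+1-i}$. The longest non-zero paths have length $n-2$ and join $i$ to $n-i$. The form which is $1$ on them and $0$ on shorter paths is an $F$-invariant Frobenius form with Nakayama automorphism $F$.

The chain in the next proof is a strong shift equivalence over $R$; see \cite{BS} for this notion.

\begin{lemma}\label{reps}
Let $n>4N$ be even.
\begin{enumerate}
\item There are a matrix representation $\rho_1$ of $C(n)$ over $R$ and a matrix $\Phi$ such that $\Phi^2=1$, $\Phi\rho_1(c)\Phi=\rho_1(Fc)$, and $\tr(\rho_1(u^le_{n/2})\Phi)=2t^l$ for $l\geq1$.
\item There is a matrix representation $\rho_2$ of $C(n)$ over $R$, supported on the vertices $1,\dots,4N$, such that $\sum_i\tr(\rho_2(u^{l-1}x_i)\vartheta\rho_2(y_i))=t^l$ for $l\geq1$. It vanishes on paths of length at least $4N$.
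\end{enumerate}
\end{lemma}
\begin{proof}
Let $V_+=R[u]/(u-t)$, and let $V_-$ be the kernel of $R[u]/u^N\to V_+$. As an $R$-module, $R[u]/u^N=V_-\oplus V_+$. The operator $u$ has a matrix $\left(\begin{smallmatrix}u_-&\beta\\0&t\end{smallmatrix}\right)$, where $u_-^N=0$ and $\tr(u_-^l)=-t^l$.

We construct $R$-free $R[u]$-modules $V_0,\dots,V_{2N}$, with fixed bases, and maps $X_s:V_{s-1}\to V_s$, $Y_s:V_s\to V_{s-1}$ such that $X_sY_s=u$ and $Y_sX_s=u$. For $s\leq N$ take $V_s=V_-\oplus V_+$ with
$$u=\begin{pmatrix}u_-&u_-^{N-s}\beta\\0&t\end{pmatrix},\qquad X_s=\begin{pmatrix}1&u_-^{N-s}\beta\\0&t\end{pmatrix},\qquad Y_s=\begin{pmatrix}u_-&0\\0&1\end{pmatrix}.$$
For $s>N$ take $V_s=R[u]/u^{2N-s}$, with $X_s$ the projection and $Y_s$ the multiplication by $u$. Then $V_{2N}=0$, and $u$ acts on $V_0$ as ${\rm diag}(u_-,t)$.

(1) Put $V_s$ at the vertices $n/2\pm s$. Use the maps $X_s,Y_s$ on both sides, but on the right side replace $X_1,Y_1$ by $X_1\iota,\iota Y_1$, where $\iota={\rm diag}(-1,1)$. Let $\Phi$ interchange the two sides and act on $V_0$ by $\iota$. The trace in question is $t^l-\tr(u_-^l)=2t^l$.

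(2) Put $V_{2N-1},\dots,V_0,V_0,\dots,V_{2N-1}$ at the vertices $1,\dots,4N$. Use $X_s,Y_s$ on both halves, and put $x={\rm diag}(u_-,1)$, $y={\rm diag}(1,t)$ on the middle edge. The middle edge contributes $t^l$ to the sum. The two edges with index $s$ contribute
$$\tr(u^{l-1}X_s\vartheta Y_s)+\tr(u^{l-1}Y_s\vartheta X_s).$$
This equals the trace of $u^{l-1}\vartheta u$ on $V_s$, and it also equals the same trace on $V_{s-1}$. Since $V_{2N}=0$, all these contributions vanish. Finally, $\rho_2$ factors through $C(4N+1)$, in which paths of length $4N$ are zero.
\end{proof}

\subsection{A symmetric periodic algebra.}

In this subsection $p\neq2$, the positive integer $\ell$ is divisible by $4$, and $n=3\ell/2$. For an algebra $\Lambda$ of global dimension $d$, its $(d+1)$-preprojective algebra is the graded tensor algebra of ${\rm Ext}^d_\Lambda(D\Lambda,\Lambda)$. A $d$-representation-finite algebra is $\ell$-homogeneous if each indecomposable projective module over this tensor algebra is non-zero exactly in degrees $0,\dots,\ell-1$. We use three known results.

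\begin{itemize}
\item[(a)] Let the arrows of a quiver have degrees $0$ and $1$, and let a potential be homogeneous of degree $1$. If the Jacobian algebra is finite dimensional and self-injective, then it is the $3$-preprojective algebra of its degree zero part, which is $2$-representation-finite \cite[Propositions 2.2, 3.3, 3.10, Theorem 3.11]{HI2}.
\item[(b)] A tensor product of $\ell$-homogeneous $d_i$-representation-finite algebras is $(\sum d_i)$-representation-finite \cite[Corollary 1.5]{HI1}.
\item[(c)] If $\Pi$ is the $(d+1)$-preprojective algebra of a $d$-representation-finite algebra, then $\Omega^{d+2}_{\Pi^e}(\Pi)\cong\Pi^\vee(-1)$ in the stable category of graded bimodules \cite[Theorem 1.2]{AO}. Here $M(-1)_i=M_{i-1}$.
\end{itemize}

We need a central extension of $C(n)$; algebras of this kind appear in \cite{ER,BIKR}. Choose distinct $c_1,\dots,c_n\in k$ with $c_{n+1-i}=-c_i$, and put $f_i=u-c_iz^2$. Let $B$ be the path algebra over $k[u,z]$ of the same quiver modulo
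$$x_iy_i=f_ie_{i-1},\qquad y_ix_i=f_ie_i,\qquad e_0=e_n=0.$$
Put $\deg z=1$ and $\deg u=2$. Let $(\deg x_i,\deg y_i)$ be $(2,0)$ for $i\leq n/2$ and $(0,2)$ for $i>n/2$. The quotient $B/(z)=C(n)$ is graded by the halves of these degrees, and we grade $C=C(2\ell)$ by the same rule. Then $C$ is the preprojective algebra of $C_0$, and its Frobenius form is supported in degree $\ell-1$.

The algebra $B$ has a graded involution $g$ with $e_i\mapsto e_{n-i}$, $u\mapsto-u$, $z\mapsto z$. It acts as $F$ on the arrows of degree $0$ and as $-F$ on the arrows of degree $2$.

\begin{lemma}\label{Bsym}
The algebra $B$ is finite dimensional and has a symmetrizing form supported in degree $2n-3=3(\ell-1)$. The involution $g$ preserves this form up to sign.
\end{lemma}
\begin{proof}
Before we impose $e_0=e_n=0$, the paths between two given vertices span a free $k[u,z]$-module of rank one. This is seen from the representation by matrix units $x_i\mapsto E_{i-1,i}$, $y_i\mapsto f_iE_{i,i-1}$. Hence, for $i\leq j$, both $e_iBe_j$ and $e_jBe_i$ are isomorphic to the finite dimensional complete intersection $k[u,z]/(f_1\cdots f_i,\ f_{j+1}\cdots f_n)$. The product of their generators, in either order, is $f_{i+1}\cdots f_j$ times an idempotent. Define the form to be zero on $e_iBe_j$ for $i\ne j$, and on $e_iBe_i$ by the Grothendieck residue
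$$se_i\mapsto{\rm Res}\begin{bmatrix}s\,du\,dz\\ f_1\cdots f_i,\ f_{i+1}\cdots f_n\end{bmatrix}.$$
By the transformation law, both pairings between $e_iBe_j$ and $e_jBe_i$ equal the residue pairing of the above complete intersection, which is perfect. The form is supported in degree $2n-3$. Such a form is unique up to a central unit of degree zero, that is, up to a scalar. This gives the statement about $g$.
\end{proof}

Let $\Pi'\subseteq M_3(B)$ be the graded algebra with $\Pi'_j=(B_{3j+\beta-\alpha})_{0\leq\alpha,\beta\leq2}$. Composing the trace with the form of $B$, we get a symmetrizing form of $\Pi'$ supported in degree $\ell-1$. Consider the Segre product
$$\Pi=\bigoplus_j\Pi'_j\otimes\Pi'_j\otimes C_j.$$
We write $g$ and $F$ also for its automorphisms $g\otimes g\otimes1$ and $1\otimes1\otimes F$. They generate a group $G\cong(\mathbb Z/2\mathbb Z)^2$. The product of the three forms is a $G$-invariant Frobenius form $\varepsilon_\Pi$, supported in degree $\ell-1$, with Nakayama automorphism $F$. Our algebra is the following graded subalgebra of the skew group algebra $\Pi\rtimes G$:
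$$\Gamma=\bigoplus_j\big(\Pi_jF^j\oplus\Pi_jF^jg\big).$$

\begin{lemma}\label{Gamma}
The algebra $\Gamma$ has a symmetrizing form supported in degree $\ell-1$. It satisfies condition (1) of Proposition \ref{deform} with $m=14$ and $h=2\ell$, and condition (2) for every even $w>0$.
\end{lemma}
\begin{proof}
Applying $\varepsilon_\Pi$ to the coefficient of $F$ gives a symmetrizing form on $\Pi\rtimes G$. It is nondegenerate on $\Gamma$, because $\ell-1$ is odd.

After eliminating $u$, the algebra $B$ is generated by the arrows and a central element $z$, with the relations $x_{i+1}y_{i+1}-y_ix_i=(c_i-c_{i+1})z^2e_i$. The algebra $\Pi'$ is its $\mathbb Z/3\mathbb Z$-covering, with vertices $(i,\alpha)$. So it is the Jacobian algebra of the potential
$$\sum_{i,\alpha}z(x_{i+1}y_{i+1}-y_ix_i)e_{i,\alpha}-\sum_i(c_i-c_{i+1})z^3e_{i,0},$$
which is homogeneous of degree $1$. By (a), $\Pi'$ is the $3$-preprojective algebra of the $2$-representation-finite algebra $\Pi_0'$. The degrees of the Frobenius forms show that $\Pi'_0$ and $C_0$ are $\ell$-homogeneous. By (b), $\Pi_0$ is $5$-representation-finite, and by the K\"unneth formula $\Pi$ is its $6$-preprojective algebra.

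The bimodule $\Pi^\vee\cong\Pi_F$ is generated in degree $\ell-1$. So, by (c), the seventh syzygy $K$ of $\Pi$ is freely generated by an element $\omega'$ of degree $\ell$ with $\omega'x=F(x)\omega'$. The algebra $\Pi_0$ is connected and has no oriented cycles, so $\omega'$ is unique up to a scalar. As $p\neq2$, the minimal resolution can be chosen $G$-equivariant, and then $G$ acts on $\omega'$ by signs. Splice the first seven terms of the resolution with their tensor product with $K$. We get an equivariant exact sequence with $14$ projective terms, whose left term is freely generated by the central $G$-invariant element $\omega=\omega'\otimes\omega'$ of degree $2\ell$.

Now apply the exact functor $M\mapsto\bigoplus_j(M_jF^j\oplus M_jF^jg)$. Its value is a direct summand of $M\rtimes G$ as a $\Gamma$-bimodule, and $\Pi\rtimes G=\Gamma\oplus\Gamma F$ is free over $\Gamma$ on each side. So it sends projective bimodules to projective bimodules. It sends $\Pi$ to $\Gamma$ and $\Pi\omega$ to $\Gamma\omega$. This proves (1).

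For $w>0$ we have $C_w=[C_0,C_w]$. Indeed, paths with distinct ends are commutators with idempotents, $u^w(e_{i-1}-e_i)$ is a commutator with an arrow of degree zero, and $ue_1=0$. For even $w$ we have $\Gamma_w=\Pi_w\oplus\Pi_wg$, and $g$ commutes with $1\otimes1\otimes C_0$. This proves (2).
\end{proof}

\begin{lemma}\label{detect}
Let $w>0$ be divisible by $4$, let $j=4w$, $N=2j+1$, $r=4N$, and let $\ell>8N$. Then $\Gamma$ satisfies condition (3) of Proposition \ref{deform}.
\end{lemma}
\begin{proof}
Let $\kappa$ be the automorphism $(-1)^{\deg}$ of $C(n)$. Then $g$ induces $F\kappa$ on $C(n)$. Take $\rho_1$ and $\Phi$ from Lemma \ref{reps}, and let $B$ act through $C(n)$ by $\rho_1\oplus\rho_1\kappa$. Let $\Xi$ interchange the two summands. It commutes with $\Phi\oplus\Phi$, and conjugation by it induces $\kappa$. So we may let $g$ act by $(\Phi\oplus\Phi)\Xi$. On the sum of three copies we obtain a representation $\rho'$ of $\Pi'\rtimes\langle g\rangle$.

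Choose $\zeta\in k$ with $\zeta^2=-1$, and put $T'={\rm diag}(\Xi,\zeta\Xi,\zeta^2\Xi)$. Since $z$ acts as zero, conjugation by $\Xi$ multiplies the image of $B_s$ by $\zeta^s$. Hence conjugation by $T'$ multiplies $\rho'(\Pi'_s)$ by $\zeta^{3s}$, and it fixes $\rho'(g)$. Let $b\in\Pi'_w$ be the matrix whose only non-zero entry is $u^{3w/2}e_{n/2}$, in position $(0,0)$. As $3w/2$ is even, Lemma \ref{reps} gives
$$\tr(T'\rho'(bg))=4t^{3w/2}.$$

Let $C\rtimes\langle F\rangle$ act by $\rho''=\rho_2\oplus\rho_2F$, with $F$ interchanging the summands, and put $T''={\rm diag}(1,-1)$. The matrix $T''$ commutes with $\rho''(C)$ and anticommutes with $\rho''(F)$. Consider the tensor
$$\sum_i\lambda_i\otimes\mu_i=\sum_{i\leq\ell}u^{w-1}x_i\otimes y_i-\sum_{i>\ell}u^{w-1}y_i\otimes x_i\ \in\ C_w\otimes C_0.$$
We have $\sum[\lambda_i,\mu_i]=u^w\sum(e_{i-1}-e_i)=0$, and $F$ changes the sign of this tensor. So Lemma \ref{reps} gives
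$$\sum\tr(T''\rho''(\lambda_i)\vartheta\rho''(\mu_i))=2t^w.$$

Let $\rho$ be the restriction of $\rho'\otimes_R\rho'\otimes_R\rho''$ to $\Gamma$, and let $T=T'\otimes T'\otimes T''$. Conjugation by $T$ multiplies $\rho(\Gamma_s)$ by $\zeta^{6s}(-1)^s=1$. Moreover, $\rho(\Gamma_{\geq4N})=0$, because $\rho''(C_{\geq4N})=0$. Put $b_i=(b\otimes b\otimes\lambda_i)g$ and $a_i=1\otimes1\otimes\mu_i$. Then $\sum[b_i,a_i]=0$ and
\[\sum\tr(T\rho(b_i)\vartheta\rho(a_i))=(4t^{3w/2})^2\cdot2t^w=32\,t^j.\qedhere\]
\end{proof}

\subsection{The examples.}

\begin{theorem}\label{examples}
Let $p\neq 2$.
\begin{enumerate}
\item There is a connected self-injective algebra $A$ with $J^2\neq0$ such that $\stmod A$ is weakly $13$-Calabi--Yau, but $\Omega^j_{A^e}(A)\not\cong A^\vee$ for all $j\in\mathbb Z$.
\item If $p>2$, there is a connected symmetric algebra with $J^2\ne0$ of stable Calabi--Yau dimension $13$ and period $14p$.
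\end{enumerate}
\end{theorem}
\begin{proof}
Let $w$ and $\ell$ be positive multiples of $4$ with $\ell>64w+8$. Lemmas \ref{Gamma} and \ref{detect} and Proposition \ref{deform} give an algebra $A$ with
\begin{equation}\label{final}
\Omega^{14}_{A^e}(A)\cong A_{1+2\ell\delta},\qquad A^\vee\cong A_{1+w\delta},
\end{equation}
where $1+c\delta$ is always stably inner, and is inner only for $c=0$. So $\Omega^{14}$ and the Nakayama functor are isomorphic to the identity of $\stmod A$, and this category is weakly $13$-Calabi--Yau.

The algebra $\Gamma_0=\Pi_0\rtimes\langle g\rangle$ is connected, since $\Pi_0$ is connected and $g$ is not inner. Hence $A$ is connected. Further, $\Gamma_0$ maps onto a matrix algebra over $C_0$, the path algebra of a quiver of type $A_{2\ell-1}$ which has paths of length two and is not linearly oriented. So $J^2\neq0$, and $A$ is not a Nakayama algebra.

The integers $j$ for which $\Omega^j_{A^e}(A)$ is invertible form a group containing $14$. Suppose that it contains $2$. Then $\Omega^2S$ is simple for every simple left or right module $S$. This module contains the socle of the projective cover of $\Omega S$, so $\Omega S$ has a simple top. Then $A$ is a Nakayama algebra, which is false. Hence the group is contained in $7\mathbb Z$.

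(1) Take $w=4$, and if $p>0$ take $\ell$ divisible by $p$. If $\Omega^j_{A^e}(A)\cong A^\vee$, then $j=7i$. Taking tensor squares and using (\ref{final}), we get $i\ell=4$ in $k$. This is impossible.

(2) Take $w=4p$ and $\ell$ prime to $p$. Then $\nu=1$, so $A$ is symmetric. If $n$ is its stable Calabi--Yau dimension, then $n+1$ divides $14$ and is divisible by $7$. It is even by Corollary \ref{symmetric}, so $n=13$. By (\ref{final}) the period is not $14$, and by Corollary \ref{symmetric} it is $14p$.
\end{proof}

For $p=0$, formula (\ref{final}) also shows that $A$ is not periodic.

\begin{remark}
The twist in (\ref{IVcrit}) cannot be dropped for $p=2$ either. Let $\ell>24$ be odd, and let $\Gamma$ be the preprojective algebra of a quiver of type $D_{\ell+1}$ with linearly oriented long arm, graded by $\deg\alpha=0$, $\deg\alpha^*=1$. Its Nakayama permutation is trivial and its socle lies in degree $\ell-1$. It is defined over $\mathbb F_2$, so its Nakayama automorphism fixes the arrows, and it is symmetric. By (c), condition (1) of Proposition \ref{deform} holds with $m=3$ and $h=\ell$.

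Induction from the leaves of the tree shows that $\Gamma_1\subseteq[\Gamma,\Gamma]$. Condition (3) holds with $w=j=1$, $N=3$, $r=12$ and $T=1$, for the tensor $\sum\alpha^*\otimes\alpha$ and the representation $\rho_2$ placed on the long arm. We obtain an algebra $A$ with $\Omega^6_{A^e}(A)\cong A\not\cong A_{1+\delta}\cong A^\vee$. Its stable category is weakly $5$-Calabi--Yau, and the twist has order $2$.
\end{remark}

\end{document}
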